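\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}

\begin{document}

\title{The bending map and the homotopy of the Masur domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf R\'esum\'e}\\
Nous d\'eterminons le type d'homotopie de l'ensemble des laminations doublement incompressibles d'une vari\'et\'e convexe cocompacte de dimension $3$. Il est contractile, sauf pour les fibr\'es en intervalles, o\`u c'est un bouquet de sph\`eres index\'ees par les fibrations. Nous montrons ensuite que le domaine de Masur d'un corps en anses de genre $g$ et l'espace de ses laminations terminales sont $(3g-5)$-connexes sans \^etre $(3g-4)$-connexes.\\

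\noindent{\bf Abstract}\\
We use the bending map to determine the homotopy type of the set of doubly incompressible laminations of a convex cocompact hyperbolic $3$-manifold. This set is contractible unless the manifold is an $I$-bundle, in which case it is a wedge of spheres, one for each fibration. We then show that the Masur domain of a handlebody of genus $g$ and the space of its ending laminations are both $(3g-5)$-connected and that neither is $(3g-4)$-connected.

\section*{Introduction}

Consider a compact orientable $3$-manifold $M$ whose interior carries a convex cocompact hyperbolic metric and whose boundary is a non-empty union of surfaces of genus at least $2$. Set $n=\frac32|\chi(\partial M)|$, so that the space $\ML(\partial M)$ of measured geodesic laminations is homeomorphic to $\R^{2n}$. A metric is {\em fuchsian} if its limit set lies in a circle. The bending map sends a non-fuchsian geometrically finite metric to the bending lamination of its convex core, a rank one cusp being recorded as a leaf of weight $\pi$. By \cite{BO} and \cite{Le1}, its image is the set $\CP(M)$ of those $\lambda\in\ML(\partial M)$ for which:
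\begin{description}
\item - a) every closed leaf has weight at most $\pi$;
\item - b) $i(\lambda,\partial E)$ is bounded away from $0$ as $E$ runs over the essential annuli;
\item - c) every essential disc $E$ satisfies $i(\lambda,\partial E)>2\pi$.
\end{description}
For a suitable topology on $\CP(M)$, this map is continuous (\cite{KS}, \cite{Le3}) and proper (\cite{Le4}). Its injectivity, conjectured by Thurston, is proved in \cite{DS} and \cite{Du}. In this paper we use these results to study the sets of laminations which govern the deformations of $M$.

The best known of these sets is the Masur domain of a handlebody $H$ of genus $g\geq2$. Let $\Lambda\subset\PML(\partial H)$ be the closure of the set of boundaries of essential discs. The {\em Masur domain} is
$$\CO=\{\lambda\in\PML(\partial H)\,:\, i(\lambda,\nu)>0\mbox{ for every }\nu\in\Lambda\}.$$
It is an open set on which the mapping class group of $H$ acts properly discontinuously (\cite{Mas}). Otal defined a similar set for compression bodies (\cite{Ot}), and Lecuire gave an extension to every $M$ (\cite{Le2}). Following him, $\lambda$ is {\em doubly incompressible} if $i(\lambda,\partial E)$ is bounded away from $0$ as $E$ runs over the essential discs and annuli.

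We denote by $\CD(M)$ the set of measured laminations which have the same support as an element of $\CP(M)$. By \cite{Le2}, these are exactly the doubly incompressible laminations, with one exception in the handlebody of genus $2$. If $M=P\times[0,1]$ for a pair of pants $P$, the laminations with support $\partial P\times\{\frac12\}$ are doubly incompressible but do not lie in $\CD(M)$. We call them {\em exceptional}.

The sets $\CO$ and $\CD(M)$ are obtained by removing infinitely many pieces of hypersurfaces together with their limits. To our knowledge, the only earlier result on their homotopy types is the connectedness of the set of doubly incompressible laminations (\cite{Le2}). Our first theorem determines the homotopy type of $\CD(M)$. A fibration of $M$ by intervals, over a compact surface which may have boundary and need not be orientable, defines an involution which reverses each fibre. Let $\CI(M)$ be the set of isotopy classes of the involutions of $\partial M$ obtained in this way.

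\begin{theorem}\label{one}
The set $\CD(M)$ is homotopy equivalent to a wedge of spheres of dimension $n-1$ indexed by $\CI(M)$. In particular it is contractible if $M$ is not an $I$-bundle. For a handlebody of genus $g$, it is a wedge of infinitely many spheres of dimension $3g-4$.
\end{theorem}

These spheres are the images under the bending map of small spheres linking the components of the fuchsian locus. The Masur domain has no such description in terms of bending, but we can compare it with $\CD(H)$ up to the dimension where the spheres appear.

\begin{theorem}\label{two}
The Masur domain of a handlebody of genus $g\geq2$ is $(3g-5)$-connected, and in particular simply connected. The group $\pi_{3g-4}(\CO)$ surjects onto $\pi_{3g-4}(\CD(H))$, a free abelian group of infinite rank.
\end{theorem}

Let $\CE$ be the quotient of the set of filling laminations in $\CO$ obtained by forgetting the measures. Its elements are the ending laminations of the degenerate metrics without cusps on the interior of $H$ (\cite{Ca}, \cite{NS}). For a closed surface of genus $g$, the connectivity of the space of all ending laminations was studied in \cite{LS} and \cite{Ga1}, and Gabai proved that it is $(3g-5)$-connected (\cite{Ga2}). We obtain the corresponding result for handlebodies, together with its sharpness.

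\begin{theorem}\label{three}
The space $\CE$ is $(3g-5)$-connected and is not $(3g-4)$-connected.
\end{theorem}

Several ideas used below come from earlier work. The laminations disjoint from a curve form a hypersurface with boundary, and going around this boundary is the starting point of \cite{Ga1} and \cite{Ga2}. Our markers and boxes are variants of the markers of \cite{Ga2}. Dehn--Thurston coordinates are used in \cite{Du} to prove a local contractibility property of $\CP(M)$ near the leaves of weight $\pi$. The leaves appearing in Lemma \ref{open} are the homoclinic leaves of \cite{Ot}.

Section 1 collects definitions and known results. In section 2, we characterise $\CD(M)$ by the geodesics lying in the complement of a lamination. Theorem \ref{one} is proved in section 3. Section 4 deals only with surfaces; it compares two open sets containing the same filling laminations. We apply it to $\CO$ in section 5 and to $\CE$ in section 6.

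\section{Definitions}

We fix a hyperbolic metric on $\partial M$. Geodesics are complete and need not be simple. Two of them {\em cross} if they meet transversely. A {\em curve} is a simple closed geodesic, a {\em multi-curve} is a possibly empty union of disjoint curves, and a {\em meridian} is a curve bounding a disc in $M$. A hat denotes a lift to the universal cover $\Hp^2$ of a component of $\partial M$. We do not distinguish a subset of $\PML$ from its preimage in $\ML-\{0\}$, which has the same homotopy type.

We use the structure theory of geodesic laminations (\cite{CEG}). A lamination is the union of finitely many minimal laminations and of finitely many isolated leaves, each half of which is asymptotic to a half-leaf of a minimal one. A minimal lamination is either a curve or {\em irrational}. The {\em components} of a measured lamination $\lambda$ are those of its support $|\lambda|$; they are minimal. A sequence $(\lambda_k)$ {\em approaches} $\lambda$ if every accumulation point of $(|\lambda_k|)$ in the Hausdorff topology contains $|\lambda|$. This holds when $\lambda_k$ converges to $\lambda$ in $\ML$ or in $\PML$.

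An irrational minimal lamination $\mu$ fills a subsurface $S(\mu)$ with geodesic boundary. We say that $\mu$ and a curve $d\subset\partial S(\mu)$ are {\em adjacent}. They are separated by a crown, on one side of $d$ or on both. A geodesic which crosses $d$ but not $\mu$ runs into a spike of such a crown. Hence a closed geodesic or a measured lamination which crosses $d$ also crosses $\mu$. On a connected surface, $\lambda$ is {\em filling} if it crosses every curve. It is then minimal, and $i(\lambda,\nu)=0$ only if $|\nu|\subset|\lambda|$.

Let $\CP_0(M)$ be the set of elements of $\CP(M)$ with no leaf of weight $\pi$. We will use the following form of the results quoted in the introduction.

\begin{prop}[\cite{KS}, \cite{BO}, \cite{Le1}, \cite{DS}]\label{bend}
The bending map is a homeomorphism from the space of isotopy classes of non-fuchsian convex cocompact metrics onto $\CP_0(M)$.
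\end{prop}

Given a curve $c$, Dehn--Thurston coordinates (\cite{PH}) provide a homeomorphism $\ML\approx\C\times\C^{n-1}$ under which $\{i(\cdot,c)=0\}$ becomes $[0,\infty)\times\C^{n-1}$. On this set the first coordinate is the weight of $c$ and the others do not depend on this weight. A {\em slit} is a subset of the form $[a,\infty)\times Y$, for some curve $c$, some $a\geq0$ and some $Y\subset\C^{n-1}$.

\begin{lemma}\label{slit}
Let $U\subset\ML$ be open and let $\Sigma\subset U$ be a slit which is closed in $U$. The inclusion $U-\Sigma\to U$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $N$ be the set of points $(z,y)$ such that the segment $[a,z]\times\{y\}$ lies in $U$. It is an open neighbourhood of $\Sigma$. Both $N$ and $N-\Sigma$ project onto $\{y:(a,y)\in U\}$. Each fibre is an open subset of $\C$, star-shaped about $a$, from which $[a,\infty)$ may have been removed. So the fibres are contractible. The projection of an open subset of a product is a microfibration, and a microfibration with contractible fibres is a weak equivalence (\cite[Lemma 2.2]{We}). Thus $N-\Sigma\to N$ is a homotopy equivalence. We conclude by gluing, since $U=(U-\Sigma)\cup N$.
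\end{proof}

We will also need two classical facts.

\begin{claim}\label{spiral}
Let $L$ be a Hausdorff limit of curves and let $\hat d$ be a lift of a curve $d$. Two leaves of $\hat L$ cannot tend to the same end of $\hat d$ from opposite sides.
\end{claim}

\begin{proof}
Each curve of the sequence crosses a collar of $d$ along disjoint arcs. When one arc winds many times, they all do, in the same direction. In the limit, leaves turning in the same direction on opposite sides of $\hat d$ tend to opposite ends.
\end{proof}

\begin{claim}\label{loop}
If $\lambda$ satisfies c), then $i(\lambda,\gamma)\geq2\pi$ for every loop $\gamma$ which is essential in $\partial M$ and trivial in $M$.
\end{claim}

\begin{proof}
Fix $\eps>0$ and perturb the transverse measure of a foliation representing $\lambda$. We get a Riemannian metric on $\partial M$ for which every loop is at least as long as its intersection number with $\lambda$, and for which $\gamma$ has a representative of length at most $i(\lambda,\gamma)+\eps$. By \cite{MY}, a shortest loop among those which are essential in $\partial M$ and trivial in $M$ is simple. It bounds a disc, so its length exceeds $2\pi$.
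\end{proof}

\section{Geodesics in the complement of a lamination}

A convex cocompact metric yields an equivariant quasi-isometric embedding of the universal cover $\tilde M$ in $\Hp^3$. Let $\Theta$ be a set of geodesics of $\partial M$ whose unit tangent vectors form a closed set. A {\em $\Theta$-line} is a lift to $\partial\tilde M$ of an element of $\Theta$. We say that $\Theta$ is {\em faithful} if the $\Theta$-lines are uniform quasi-geodesics of $\Hp^3$ and distinct $\Theta$-lines have distinct pairs of endpoints. This depends neither on the metric on $\partial M$ nor on the convex cocompact metric, and it passes to closed subsets.

\begin{lemma}\label{stable}
Let $\Theta$ be faithful.
\begin{description}
\item 1) If a sequence of closed sets $\Theta_k$ accumulates only on $\Theta$, then $\Theta_k$ is faithful for $k$ large.
\item 2) Two halves of $\Theta$-lines with the same endpoint lie in the same component of $\partial\tilde M$ and have asymptotic lifts to $\Hp^2$.
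\end{description}
\end{lemma}

\begin{proof}
Long arcs of $\Theta_k$-lines are close to $\Theta$-lines. By the local-to-global principle, after discarding finitely many $k$, all the lines of the closed set $\Theta\cup\bigcup_k\Theta_k$ are uniform quasi-geodesics. Fix $r>0$ much smaller than the injectivity radius of $\partial M$. There is $\delta\in(0,r)$ such that two tangent vectors of one such line, at parameters differing by at least $r$, are $\delta$ apart in $T^1\partial\tilde M$. Indeed, a sequence of counterexamples would have bounded differences of parameters and would converge to a periodic line.

Let $l_k$ and $l'_k$ be oriented $\Theta_k$-lines with the same endpoints. Their Hausdorff distance in $\Hp^3$ is uniformly bounded. Move any point of $l_k$ into a fixed compact set by an element of $\pi_1(M)$. A subsequence of the translated pairs converges to two $\Theta$-lines with the same endpoints, which must coincide. Therefore each tangent vector of $l_k$ is $\eps_k$-close to a tangent vector of $l'_k$, with $\eps_k\to0$. By the choice of $\delta$, the parameter of the latter vector is unique up to an error $r$. For $k$ large we can thus follow the two lines in steps of length $1$, and two lifts to $\Hp^2$ which start close remain close. Hence $l_k=l'_k$.

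The same argument, with base points going to infinity along one of the two half-lines, proves 2).
\end{proof}

We denote by $\Theta(\lambda)$ the set of geodesics which do not cross a lamination $\lambda$. If $(\lambda_k)$ approaches $\lambda$, then $\Theta(\lambda_k)$ accumulates only on $\Theta(\lambda)$.

\begin{prop}\label{char}
A measured lamination $\lambda$ lies in $\CD(M)$ if and only if $\Theta(\lambda)$ is faithful. In particular $\CD(M)$ is open.
\end{prop}

\begin{proof}
Let $\lambda\in\CD(M)$ and let $\sigma$ be the union of its closed leaves. Raising weights if necessary, we find $\pi\sigma+\mu\in\CP(M)$ with support $|\lambda|$, where $\mu$ has no closed leaf. It is the bending lamination of a geometrically finite metric with cusps along $\sigma$. Let $C\subset\Hp^3$ be the convex hull of the limit set.

Let us show that $i(\mu,m)$ is bounded away from $0$ over the meridians $m$ meeting $\sigma$ at most twice. If $m$ meets $\sigma$ at most once, then $i(\mu,m)>\pi$. Assume that it meets $\sigma$ twice and that $i(\mu,m)<\eps<\frac\pi2$. A lift of $m$ yields two geodesics of $\partial C$, with bending less than $\eps$, which join a parabolic point $p$ to a parabolic point $q$. Put $p$ at infinity in the upper half-space. Above some height $h$, $C$ is the region between two vertical planes at Euclidean distance $w>0$. Our two geodesics come down vertically, one in each plane. By the slight bending lemmas of \cite{Le3}, the rays joining their points of height $h$ to $q$ make angles at most $\eps$ with the vertical. Hence $w\leq2h\tan\frac\eps2$. There are finitely many cusps, so $\eps$ is bounded below.

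It follows that $\frac{3\pi}{4}\sigma+s\mu$ lies in $\CP_0(M)$ for $s$ large. In the corresponding convex cocompact metric, $\partial\tilde M$ is identified with the boundary of the convex hull. A $\Theta(\lambda)$-line is a bending line or lies in a flat piece, so it is a geodesic of $\Hp^3$. Thus $\Theta(\lambda)$ is faithful.

Conversely, assume that $\Theta(\lambda)$ is faithful and that $i(\lambda,\partial E_k)\to0$ for some essential discs or annuli $E_k$. The geodesic representatives of $\partial E_k$ accumulate only on $\Theta(\lambda)$, so they form a faithful set for $k$ large. Then $E_k$ is not a disc. If it is an annulus, the two boundary lines of a lift of $E_k$ have the same geodesic representative in $\partial\tilde M$, so $E_k$ is homotopic into $\partial M$ relative to its boundary. This contradiction shows that $\lambda$ is doubly incompressible. Finally $\lambda$ is not exceptional, since a non-peripheral loop of $P$ gives two distinct lines with the same endpoints, over $P\times\{0\}$ and $P\times\{1\}$.
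\end{proof}

\section{The homotopy type of $\CD(M)$}

Let $\CQ$ be the set of elements of $\CD(M)$ which satisfy c). We have $\CP_0(M)\subset\CQ\subset\CD(M)$, and we will show that both inclusions are homotopy equivalences.

\begin{lemma}\label{open}
The set $\CQ$ is open.
\end{lemma}

\begin{proof}
Otherwise there are $\lambda_k\to\lambda\in\CQ$ and meridians $m_k$ with $i(\lambda_k,m_k)\leq2\pi$. The lengths of the $m_k$ tend to infinity, and we may assume that $m_k$ has a Hausdorff limit $L$. Let $\tilde m_k\subset\partial\tilde M$ be a closed lift of $m_k$, and choose $x_k\in\tilde m_k$. After translating and extracting, $\tilde m_k$ based at $x_k$ converges to a lift $l$ of a leaf of $L$. The transverse measure of $l$ satisfies $\int_l d\lambda\leq2\pi$. So the minimal laminations on which the halves of $l$ accumulate do not cross $\lambda$, and each half of $l$ is asymptotic to a half of a $\Theta(\lambda)$-line.

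In particular $l$ is unbounded, so the diameter of $\tilde m_k$ in $\Hp^3$ tends to infinity. Now choose $x_k$ and $y_k$ realising this diameter. The limit $l$ based at $x_k$ lies in a horoball, hence both its halves tend to the centre of this horoball. By Lemma \ref{stable}, a lift $\hat l$ joins a point $x\in\partial\Hp^2$ to $ax$, where $a\neq1$ lies in the kernel of the map from the surface group to $\pi_1(M)$. Thus $a$ is represented by a long arc of $l$ followed by an arbitrarily short arc joining its two halves. By Claim \ref{spiral}, this short arc can be chosen disjoint from the closed leaves of $\lambda$, so its measure is arbitrarily small. Claim \ref{loop} then gives $\int_l d\lambda\geq2\pi$.

The same holds at $y_k$. Since $d(x_k,y_k)\to\infty$, the two contributions come from disjoint arcs of $m_k$. We get $\liminf i(\lambda_k,m_k)\geq4\pi$, a contradiction.
\end{proof}

\begin{claim}\label{clip}
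Let $\mu+wc\in\CQ$, where $c$ is a curve disjoint from $|\mu|$ and $w\geq\pi$. Then $\mu+w'c\in\CQ$ for every $w'\geq\pi$.
\end{claim}

\begin{proof}
We check c) for $\mu+\pi c$ and a meridian $m$. This is clear if $i(m,c)=0$ or $i(m,c)\geq3$. If $i(m,c)=2$, then $i(m,\mu)>0$, because $|\mu|\cup c$ supports an element of $\CP(M)$. If $i(m,c)=1$, the boundary of a neighbourhood of $m\cup c$ is a meridian disjoint from $c$. Its intersection number with $\mu$ is at most $2i(m,\mu)$, so $i(m,\mu)>\pi$.
\end{proof}

\begin{prop}\label{equiv}
The inclusion $\CP_0(M)\to\CD(M)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
If there is no meridian, then $\CQ=\CD(M)$. Otherwise the open set $\CQ$ meets each ray of the cone $\CD(M)$ in a half-line, so it has the homotopy type of $\CD(M)$.

Enumerate the curves $c_1,c_2,\ldots$ and let $\Sigma_j$ be the set of laminations in which $c_j$ has weight at least $\pi$. These sets are closed. They form a locally finite family, since the length of an element of $\Sigma_j$ is at least $\pi$ times that of $c_j$. Hence the sets $\CQ_k=\CQ-\bigcup_{j>k}\Sigma_j$ are open. They increase from $\CQ_0=\CP_0(M)$ to $\CQ$. By Claim \ref{clip}, $\CQ_k-\CQ_{k-1}$ is a slit, and we conclude with Lemma \ref{slit}.
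\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By the Ahlfors--Bers theorem, the space of isotopy classes of convex cocompact metrics is the Teichm\"uller space of $\partial M$, a cell of dimension $2n$. By Propositions \ref{bend} and \ref{equiv}, $\CD(M)$ has the homotopy type of the complement of the set $F$ of fuchsian metrics.

For $\tau\in\CI(M)$, let $F_\tau$ be the fixed set of $\tau$ in Teichm\"uller space. As $\tau$ reverses the orientation, $F_\tau$ is a properly embedded smooth cell of dimension $n$, namely the Teichm\"uller space of $\partial M/\tau$. For a fuchsian metric, the orthogonal projection to the invariant plane gives a fibration of $M$, whose involution is the reflection in this plane. So $F\subset\bigcup F_\tau$. Conversely, $\tau$ extends to a map of $M$ homotopic to the identity. For a metric in $F_\tau$, it therefore lifts to an anticonformal map of the domain of discontinuity which commutes with the Kleinian group. By Marden's isomorphism theorem (\cite{Mar}), this lift is an anti-M\"obius map. It fixes the limit set pointwise, so it is the reflection in a circle containing the limit set. Since this circle is unique, $F$ is the disjoint union of the $F_\tau$. The union is locally finite because the mapping class group acts properly.

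As $n\geq3$, the complement of $F$ is simply connected. By duality its reduced homology is concentrated in degree $n-1$, where it is free with basis $\CI(M)$. The theorems of Hurewicz and Whitehead show that it is a wedge of spheres.

It remains to see that $\CI(H)$ is infinite for a handlebody $H$. It contains some $\tau$. The Dehn twist $D_m$ about a meridian $m$ extends to $H$, and $\tau D_m^k\tau^{-1}=D_{\tau(m)}^{-k}\neq D_m^k$ for $k\neq0$. So the conjugates of $\tau$ by the powers of $D_m$ are distinct.
\end{proof}

\section{Robust sets of laminations}

In this section $S$ is a closed connected surface of genus $g\geq2$, $n=3g-3$ and $\ML=\ML(S)$. For a compact set $A\subset\PML$, let $Z(A)$ be the closed set of laminations having zero intersection with some element of $A$.

A lamination which is not filling either is a weighted multi-curve, and lies in a cell of codimension $n$, or has a component adjacent to a curve $c$. In the second case, varying the weight of $c$ traces out a slit. We would like to remove these cells and slits one after the other, but they are dense. We introduce a class of open sets for which a Baire argument always finds an isolated piece.

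A {\em marker} is an open set $t$ of geodesics of $\Hp^2$. A lamination {\em meets} $t$ if a lift of one of its leaves belongs to $t$. A minimal lamination $\kappa$ {\em holds} $t$ if it meets $t$ and, in case $\kappa$ is a curve, every lamination adjacent to $\kappa$ meets $t$. For a finite set $T$ of markers and a multi-curve $\sigma$, we set
$$[T,\sigma]=\{\lambda\in\ML:\sigma\subset|\lambda|\mbox{ and each $t\in T$ is held by a component of }\lambda\}.$$
A family $\CK$ of pairs $(T,\sigma)$ is {\em branching} if it has the following property:
\begin{description}
\item - let $(T,\sigma)\in\CK$, let $d$ be a curve of $\sigma$, and let $\kappa$ be either $d$ or a lamination adjacent to $d$ and not crossing $\sigma$; then there is a finite set $T'$ of markers, each met by $\kappa$, such that $(T\cup T',\sigma-d)\in\CK$.
\end{description}
A subset of $\ML$ is {\em robust} if it is the union of the sets $[T,\sigma]$ over a branching family. Unions of robust sets are robust. So is the intersection of two of them: take the pairs $(T_1\cup T_2,\sigma_1\cup\sigma_2)$ for which $\sigma_1\cup\sigma_2$ is a multi-curve.

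\begin{claim}\label{hold}
Let $\kappa$ be a minimal lamination meeting a marker $t$, and let $\kappa_k\neq\kappa$ be minimal laminations approaching $\kappa$. Then $\kappa_k$ holds $t$ for $k$ large.
\end{claim}

\begin{proof}
For $k$ large, $\kappa_k$ meets $t$. If the claim fails, then along a subsequence $\kappa_k$ is a curve adjacent to a lamination $\mu_k$ which does not meet $t$. A Hausdorff limit of the $\mu_k$ neither crosses nor contains $\kappa$. So we may assume that the $\mu_k$ avoid a fixed neighbourhood $N$ of $\kappa$.

If $\kappa$ is a curve, $\kappa_k$ crosses it for $k$ large. If $\kappa$ is irrational, $\kappa_k$ enters the interior of $S(\kappa)$ and so crosses a closed geodesic of $S(\kappa)$. In both cases $\kappa_k$ crosses a closed geodesic which is homotopic into $N$. This geodesic does not cross $\mu_k$, which is impossible since $\mu_k$ is adjacent to $\kappa_k$.
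\end{proof}

\begin{lemma}\label{basic}
Let $U$ be robust and let $\lambda\in U$.
\begin{description}
\item 1) A sequence approaching $\lambda$ eventually lies in $U$. In particular $U$ is open and contains every lamination whose support contains $|\lambda|$.
\item 2) If a closed leaf $d$ of $\lambda$ is adjacent to a component $\mu$ of $\lambda$, then deleting $d$ from $\lambda$ gives an element of $U$.
\end{description}
\end{lemma}

\begin{proof}
Choose $(T,\sigma)$ in the family defining $U$ with $\lambda\in[T,\sigma]$. If $(\lambda_k)$ approaches $\lambda$, then $\lambda_k\in[T,\emptyset]$ for $k$ large, by Claim \ref{hold}. In any subsequence, either infinitely many $\lambda_k$ contain $\sigma$, and so lie in $U$, or some $d\subset\sigma$ fails to be a leaf of infinitely many of them. In the latter case we branch with $\kappa=d$. By Claim \ref{hold}, these $\lambda_k$ eventually lie in $[T\cup T',\emptyset]$, and we repeat the argument with $(T\cup T',\sigma-d)$. This proves 1).

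A marker held by $d$ is held by $\mu$. This gives 2) when $d\not\subset\sigma$. When $d\subset\sigma$, we first branch with $\kappa=\mu$.
\end{proof}

\begin{lemma}\label{examples}
Let $A\subset\PML$ be compact, let $U$ be robust and let $c$ be a curve. The following sets are robust:
\begin{description}
\item 1) $\ML-Z(A)$;
\item 2) the set $U^c$ of laminations $\lambda$ such that either $\lambda$ crosses $c$ or $\lambda+c\in U$;
\item 3) the set $U_c$ of laminations which lie in $U$ once the leaf $c$, if present, has been deleted.
\end{description}
\end{lemma}

\begin{proof}
1) Say that $(T,\sigma)$ {\em excludes} $\nu\in A$ if $\nu$ crosses $\sigma$, or if some $t\in T$ is relatively compact and a leaf of $\hat\nu$ crosses every geodesic in its closure. This is an open condition on $\nu$. Let $\CK$ consist of the pairs which exclude all of $A$. The corresponding sets $[T,\sigma]$ avoid $Z(A)$.

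If every element of a compact subset of $A$ crosses a lamination $\kappa$, then this subset is excluded by finitely many small markers met by $\kappa$. Given $\lambda\notin Z(A)$, we take for $\sigma$ its closed leaves and for $\kappa$ its other components, and we get a pair of $\CK$ with $\lambda\in[T,\sigma]$. To branch at $d\subset\sigma$, notice that the elements of $A$ not excluded by $(T,\sigma-d)$ form a compact set, and that they cross $d$ and every lamination adjacent to $d$.

2) Let $t_c$ be the set of geodesics crossing a lift of $c$, so that $[\{t_c\},\emptyset]=\ML-Z(c)$. Take all the pairs $(T,\sigma)$ with $t_c\in T$. Add the pairs obtained from those defining $U$, with $\sigma$ not crossing $c$, by deleting $c$ from $\sigma$ and deleting from $T$ the markers held by $c$. The union of this family is $U^c$. It is branching: we take $T'=\{t_c\}$ when $\kappa$ crosses $c$, and we use the family of $U$ otherwise.

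3) Take the pairs defining $U$ for which $c\not\subset\sigma$, and remove the lifts of $c$ from each of their markers.
\end{proof}

The next lemma is the Baire property we need.

\begin{lemma}\label{baire}
Let $U$, $V$, $R_1,R_2,\ldots$ be robust sets such that $0\notin U$ and $W=U-V$ is not empty. There is $\lambda\in W$ such that, for each $j$, either $\lambda\in R_j$ or $\lambda$ lies in a robust set disjoint from $W\cap R_j$.
\end{lemma}

\begin{proof}
We start with a remark. Let $A$ be robust, and assume that $W\cap A$ meets the union of a branching family $\CK$. Choose $(T,\sigma)\in\CK$ such that $[T,\sigma]$ meets $W\cap A$ and $\sigma$ has as few curves as possible. This pair and the pairs of $\CK$ with fewer curves form a branching family. Intersecting $A$ with its union, we get a robust set $A'\subset A$ such that
$$\emptyset\neq W\cap A'\subset[T,\sigma].\eqno(*)$$

We build robust sets $U=A_0\supset A_1\supset\cdots$, all meeting $W$, by the following operations on the current set $A$. There are countably many of them, including those created along the way, so they can be arranged in one sequence.

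- For each $j$, we replace $A$ by $A\cap R_j$ if this set meets $W$.

- For each $k$, we apply $(*)$ to a family defining $A_k$. We obtain a pair $(T_k,\sigma_k)$ such that from then on $W\cap A\subset[T_k,\sigma_k]\subset A_k$.

- For each $t\in T_k$, we try to build markers $t=t_0\supset t_1\supset\cdots$ such that eventually $W\cap A\subset[\{t_j\},\emptyset]$. We stop if at some stage all the elements of $W\cap A$ contain one curve which holds $t$.

Let us describe the step from $t_{j-1}$ to $t_j$. Fix an enumeration $d_1,d_2,\ldots$ of the curves, an exhaustion of $\pi_1(S)$ by finite sets $F_j\ni1$, and a distance on the space of geodesics of $\Hp^2$. Let $s$ be $t_{j-1}$ minus the lifts of $d_j$. If $W\cap A$ does not meet $[\{s\},\emptyset]$, then $d_j$ holds $t_{j-1}$ and is a leaf of every element of $W\cap A$, so we stop.

Otherwise, call a marker $t'$ {\em small} if its closure is a compact subset of $s$ and if $t'\cup at'$ has diameter less than $1/j$ for some $a\in\pi_1(S)-F_j$. A leaf of a minimal lamination is closed or recurrent, so each of its lifts lying in $s$ lies in a small marker. Hence the pairs $(\{t'\},\emptyset)$ with $t'$ small and the pairs $(\emptyset,d)$ with $d$ holding $s$ form a branching family, whose union contains $[\{s\},\emptyset]$. Applying $(*)$, we either stop or get a small marker $t_j$.

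Now pick $\lambda_k\in W\cap A_k$ and a subsequence along which $|\lambda_k|$ has a Hausdorff limit $L$. Let $\lambda$ be a measured lamination whose support is the union of the minimal sublaminations of $L$. By Lemma \ref{basic}, $\lambda\notin V$. It remains to show that $\lambda\in[T_k,\sigma_k]$ for every $k$, since the conclusion then follows from the first operation.

Clearly $\sigma_k\subset L$. Let $t\in T_k$. If the construction of the $t_j$ stopped, then $L$ contains a curve holding $t$. If not, the intersection of the $t_j$ is a single geodesic $l$, which is a leaf of $\hat L$ and is not a lift of a curve. There are $a_j\neq1$ with $a_jl\to l$, so $l$ is not isolated. Therefore $l$ projects into an irrational minimal sublamination of $L$, and this component of $\lambda$ holds $t$.
\end{proof}

\begin{prop}\label{compare}
Let $V\subset U\subset\ML-\{0\}$ be robust sets which contain the same filling laminations. Then the pair $(U,V)$ is $(n-1)$-connected.
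\end{prop}

\begin{proof}
Consider the robust sets $V'$ between $V$ and $U$ such that $(V',V)$ is $(n-1)$-connected. This property passes to increasing unions of open sets, so there is a maximal $V'$ by Zorn's lemma. Replace $V$ by it, and assume that $W=U-V$ is not empty. Apply Lemma \ref{baire} to the sets $\ML-Z(c)$ and $V^c$, where $c$ runs over all curves. We get a lamination $\lambda\in W$, which is not filling.

Suppose that $|\lambda|$ is a multi-curve, and extend it to a pants decomposition. Since $\lambda$ crosses none of its curves, there is a robust set $A\subset U$ containing $\lambda$ such that no element of $W\cap A$ crosses them. In Dehn--Thurston coordinates, $A-V$ then lies in $\R^n\subset\C^n$. By general position, $(V\cup A,V)$ is $(n-1)$-connected. This contradicts maximality.

Otherwise $\lambda$ has an irrational component, adjacent to some curve $c$. By Lemma \ref{basic}, $\lambda+c\notin V$, so $\lambda\notin V^c$. Hence there is a robust set $A\subset U$ which contains $\lambda$ and is disjoint from $W\cap V^c$. By Lemma \ref{basic} again, $\lambda\in A_c\subset A$. Every $\nu\in A_c-V$ satisfies $i(\nu,c)=0$ and $\nu+c\notin V$. It therefore remains in $A_c-V$ when the weight of $c$ is given any value in $[0,\infty)$. Thus $A_c-V$ is a slit, closed in $V\cup A_c$. By Lemma \ref{slit}, this also contradicts maximality.
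\end{proof}

\section{The connectivity of the Masur domain}

From now on $S=\partial H$. By Lemma \ref{examples}, $\CO$ is robust. In order to apply Proposition \ref{compare}, we have to show that $\CD(H)$ is robust too. We will do this by forbidding finitely many sets of geodesics, chosen so that the prohibition survives when a geodesic is spun around a closed leaf.

A {\em box} is the set $I\times J$ of geodesics of $\Hp^2$ joining two open intervals of $\partial\Hp^2$ with disjoint closures. It is {\em adapted} to a multi-curve $\sigma$ if no lift of a curve of $\sigma$ has exactly one endpoint in $I$, or exactly one endpoint in $J$. A marker {\em blocks} a box if each of its geodesics crosses each geodesic of the box. For a finite set $\CB$ of boxes, $\Theta_\CB$ is the closed set of geodesics of $S$ having no lift in a box of $\CB$.

\begin{claim}\label{boxes}
Let $\kappa$ be a finite union of minimal laminations, disjoint from $\sigma$, such that $\Theta_\CB\cap\Theta(\sigma)\cap\Theta(\kappa)$ is faithful. We can add to $\CB$ finitely many boxes adapted to $\sigma$, each blocked by a marker met by $\kappa$, so that $\Theta_\CB\cap\Theta(\sigma)$ becomes faithful.
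\end{claim}

\begin{proof}
Let $\gamma$ be a geodesic crossing a leaf $l$ of $\hat\kappa$. The limit set of the component of $\Hp^2-\hat\sigma$ containing $l$ is a Cantor set, or the whole circle. The endpoints of $l$ are not endpoints of gaps, so each is a limit, from both sides, of points of this set which are not endpoints of gaps. Using such points as endpoints of $I$ and $J$, we get an adapted box which contains $\gamma$ and is blocked by a neighbourhood of $l$. Countably many of these boxes cover the set of geodesics crossing $\hat\kappa$. By Lemma \ref{stable}, finitely many of them suffice.
\end{proof}

\begin{lemma}\label{spin}
Let $\CB$ be a finite set of boxes adapted to $\sigma$ such that $\Theta_0=\Theta_\CB\cap\Theta(\sigma)$ is faithful. Let $\mu$ be a lamination adjacent to a curve $d\subset\sigma$, whose leaves lie in $\Theta_0$. Then $\Theta_1=\Theta_\CB\cap\Theta(\sigma-d)\cap\Theta(\mu)$ is faithful.
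\end{lemma}

\begin{proof}
We write a geodesic of $\Hp^2$ as the pair $(x,y)$ of its endpoints, and we call a pair $(x,x)$ {\em degenerate}. Orient $d$. If $x$ is a spike of a lift of a crown between $\mu$ and $d$, let $\hat d_x$ be the lift of $d$ bounding it and let $x^*$ be the positive endpoint of $\hat d_x$. For any other $x$, set $x^*=x$. The map $x\mapsto x^*$ is $\pi_1(S)$-equivariant. Let us first show:
\begin{center}
if $(x,y)\in\hat\Theta_1$, then $(x^*,y^*)$ is degenerate or lies in $\hat\Theta_0$.
\end{center}

Suppose that $(x^*,y^*)$ crosses a lift $\hat e$ of a curve of $\sigma$. Then $\hat e$ is neither $\hat d_x$ nor $\hat d_y$. Since $\hat e$ does not enter the crowns, it separates $x$ from $y$. So $\hat e$ is a lift of $d$. But a geodesic crossing $\hat e$ and not $\hat\mu$ ends in a spike of a crown bounded by $\hat e$, a contradiction.

Suppose now that $x^*\in I$ and $y^*\in J$, where $I\times J$ is a translate of a box of $\CB$. If $x\neq x^*$, both endpoints of $\hat d_x$ lie in $I$ and bound a closed arc $I'\subset I$. If moreover $x\notin I$, the crown of $x$ lies on the side of $\hat d_x$ opposite to $I'$. The geodesic $(x,y)$ either stays in the closure of this crown or crosses $\hat d_x$. In both cases $y^*\in I'$, which is false. Hence $x\in I$, and likewise $y\in J$. This contradicts $(x,y)\in\hat\Theta_\CB$ and proves our assertion.

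Let $X\subset\partial\Hp^2$ be the set of endpoints of elements of $\hat\Theta_0$. It contains the spikes and the endpoints of the lifts of $d$. By the assertion, it contains the endpoints of all elements of $\hat\Theta_1$. A ray ending at $x\in X$ projects in $\partial\tilde H$ to a quasi-geodesic ray of $\Hp^3$, with an endpoint $e(x)$. In particular the kernel $\Gamma$ of $\pi_1(S)\to\pi_1(H)$ acts freely on $X$. By Lemma \ref{stable}, $e(x)=e(y)$ if and only if $y\in\Gamma x$. Since $\Theta_0$ is faithful, the following holds for $j=0$:
\begin{description}
\item - if $x,y\in X$, $a\in\Gamma$, and each of $(x,y)$ and $(x,ay)$ is degenerate or lies in $\hat\Theta_j$, then $a=1$.
\end{description}
Applying $x\mapsto x^*$, we see that it also holds for $j=1$. Consequently the two halves of a $\Theta_1$-line are quasi-geodesic rays with distinct endpoints, and these endpoints determine the line.

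It remains to check uniformity. As $\tilde H$ is quasi-isometric to a tree, it suffices to bound, for each $R$, the length of an arc of a $\Theta_1$-line whose endpoints are at distance at most $R$. Consider such arcs with lengths tending to infinity. If their diameters are bounded, base them at their midpoints. Otherwise base each of them at a point farthest from its first endpoint. In the limit we get a $\Theta_1$-line which is bounded or lies in a horoball. Such a line cannot have two distinct endpoints.
\end{proof}

\begin{prop}\label{robust}
The set $\CD(H)$ is robust.
\end{prop}

\begin{proof}
Let $\CK$ consist of the pairs $(T,\sigma)$ of the following two kinds:
\begin{description}
\item - $[T,\emptyset]$ is empty;
\item - there is a finite set $\CB$ of boxes adapted to $\sigma$, each blocked by a marker of $T$, such that $\Theta_\CB\cap\Theta(\sigma)$ is faithful.
\end{description}
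If $\lambda\in[T,\sigma]$, then $\Theta(\lambda)\subset\Theta_\CB\cap\Theta(\sigma)$, so $\lambda\in\CD(H)$ by Proposition \ref{char}. Conversely, given $\lambda\in\CD(H)$, apply Claim \ref{boxes} with $\CB=\emptyset$, taking for $\sigma$ the closed leaves of $\lambda$ and for $\kappa$ its other components. This gives a pair of $\CK$ with $\lambda\in[T,\sigma]$.

Let us check that $\CK$ is branching. For a pair of the first kind, take $T'=\emptyset$. For a pair of the second kind and $\kappa=d$, apply Claim \ref{boxes} to $\sigma-d$ and $d$. Finally let $\kappa$ be adjacent to $d$. If $\kappa$ meets a box $b\in\CB$, then $T'=\{b\}$ gives a pair of the first kind. If not, the leaves of $\kappa$ lie in $\Theta_\CB\cap\Theta(\sigma)$, and Lemma \ref{spin} allows us to apply Claim \ref{boxes} to $\sigma-d$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let us recall why $\CO\subset\CD(H)$ (cf. \cite{Le2}). A curve disjoint from a meridian lies in $\Lambda$ (\cite{Mas}). This applies to the leaves of an exceptional lamination. It also applies to the boundary curves of an essential annulus, which is boundary compressible. By compactness of $\Lambda$, an element of $\CO$ is therefore doubly incompressible, and it is not exceptional.

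A filling lamination $\lambda\notin\CO$ has the same support as an element of $\Lambda$, so a sequence of meridians approaches $\lambda$. Meridians do not lie in $\CD(H)$, hence $\lambda\notin\CD(H)$ by Lemma \ref{basic}. Thus the robust sets $\CO$ and $\CD(H)$ contain the same filling laminations. By Proposition \ref{compare}, the pair $(\CD(H),\CO)$ is $(3g-4)$-connected. Theorem \ref{two} now follows from Theorem \ref{one} and the exact sequence of this pair.
\end{proof}

\section{The connectivity of $\CE$}

For a proper open subset $B$ of $\PML$, set $U(B)=\{\lambda:Z(\lambda)\subset B\}$. This is the complement of $Z(\PML-B)$, so it is robust, and it lies in $B$. For $e\in\CE$, let $\Delta(e)\subset\PML$ be the compact set of measures on $e$. It equals $Z(\lambda)$ for each $\lambda\in\Delta(e)$.

If $\varphi:X\to\CE$ is continuous and $x_k\to x$, then $\Delta(\varphi(x_k))$ accumulates only on $\Delta(\varphi(x))$, because the sets $U(B)$ are open. Conversely, let $G\subset X\times\PML$ be closed, with non-empty fibres $G(x)\subset\Delta(\varphi(x))$. Then $\varphi$ is continuous, by compactness of $\PML$. In this case we say that $G$ {\em defines} $\varphi$. For a continuous map $f:X\to\PML$, we denote by $Z_f$ the closed set $\{(x,\nu):\nu\in Z(f(x))\}$.

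\begin{lemma}\label{push}
Let $X$ be a smooth manifold of dimension at most $n-1$, let $f_0:X\to\PML$ be continuous, and let $G_0$ be an open set with $Z_{f_0}\subset G_0\subset X\times\CO$. There is a closed set $G\subset G_0$ which defines a map $\psi:X\to\CE$. Moreover there are maps $f_k$, homotopic to $f_0$ in $\CO$, such that $f_k(x_k)$ accumulates only on $G(x)$ whenever $x_k\to x$.
\end{lemma}

\begin{proof}
Enumerate the curves $c_1,c_2,\ldots$ and assume that $f_{k-1}$ and an open set $G_{k-1}\supset Z_{f_{k-1}}$ have been built. Triangulate $X$ so finely that for each simplex $s$ there is an open set $B_s$ with $s\times B_s\subset G_{k-1}$ and $f_{k-1}(s)\subset U(B_s)$. Taking finite intersections, we may assume that $B_{s'}\subset B_s$ when $s'$ is a face of $s$. By Proposition \ref{compare}, each pair $(U(B_s),U(B_s-Z(c_k)))$ is $(n-1)$-connected. By induction on the skeleta, we deform $f_{k-1}$, keeping the image of $s$ in $U(B_s)$, to a map $f_k$ with $f_k(s)\subset U(B_s-Z(c_k))$.

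Choose an open neighbourhood $G_k$ of $Z_{f_k}$ whose closure lies in $G_{k-1}-(X\times Z(c_k))$. Since $Z_{f_k}$ is closed, we may also require that each fibre $G_k(x)$ lies within distance $1/k$ of $Z(f_k(x'))$ for some $x'$ within distance $1/k$ of $x$.

The set $G=\bigcap G_k$ is closed. Its fibres are not empty and consist of filling laminations in $\CO$. The last assertion of the lemma holds because $(x_k,f_k(x_k))\in G_k$. Given $x$, apply it to the points $x'$ chosen above. A subsequence of the $f_k(x')$ converges to some $\lambda\in G(x)$, and we get $G(x)\subset Z(\lambda)=\Delta(|\lambda|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Proposition \ref{compare}, the pair $(\CO,U(\CO))$ is $(n-1)$-connected. In particular $U(\CO)$ is $(n-2)$-connected. We identify $\ML$ with a vector space by sending $\lambda$ to the differential of its length at a fixed point of Teichm\"uller space (\cite[Theorem 5.1]{Th}). The measures of length $1$ on $e\in\CE$ then form a compact convex set not containing $0$, which we identify with $\Delta(e)$.

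Let $\varphi:S^j\to\CE$ be continuous, with $j\leq n-2$, and let $X$ be the open ball bounded by $S^j$. Take a partition of unity $(u_i)$ on $X$ whose supports have diameters tending to $0$ near $S^j$. Let $x_i\in S^j$ be a point closest to the support of $u_i$, choose $v_i\in\Delta(\varphi(x_i))$, and set $f_0=\sum u_iv_i$. By convexity, $f_0(y)$ accumulates only on $\Delta(\varphi(x))$ as $y\to x\in S^j$. So $f_0$ takes its values in $U(\CO)$ near $S^j$. After changing it on a compact set, we may assume that it does so everywhere.

The set $Z_{f_0}$ accumulates over $x\in S^j$ only on $\Delta(\varphi(x))$. Choose a neighbourhood $G_0\subset X\times\CO$ of $Z_{f_0}$ with the same property, and apply Lemma \ref{push}. The union of $G$ and of the sets $\{x\}\times\Delta(\varphi(x))$ is closed. It defines a continuous extension of $\varphi$ to the closed ball. Hence $\CE$ is $(n-2)$-connected.

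By Theorem \ref{two}, there is a map $f_0:S^{n-1}\to U(\CO)$ which is not null-homotopic in $\CO$. Lemma \ref{push} gives maps $f_k$ and a map $\psi:S^{n-1}\to\CE$. Assume that $\psi$ extends continuously to the closed ball. Take a partition of unity $(u_i)$ on this ball with supports of diameter less than $1/k$, points $x_i$ in these supports and $v_i\in\Delta(\psi(x_i))$, and set $h_k=\sum u_iv_i$. When $y_k\to x$, the points $h_k(y_k)$ accumulate only on the convex set $\Delta(\psi(x))\subset\CO$. On the sphere, so do the points $f_k(y_k)$, normalised to have length $1$. By compactness, for $k$ large, the map $h_k$ and the linear homotopy from $f_k$ to $h_k|_{S^{n-1}}$ take their values in $\CO$. Then $f_0$ is null-homotopic in $\CO$, a contradiction. Thus $\pi_{n-1}(\CE)\neq0$, and $n-1=3g-4$.
\end{proof}

\end{document}
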